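\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\renewcommand\d{\mathrm{d}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}

\begin{document}

\title{Bundling Complements without Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A monopolist faces a buyer who attaches a premium to bundles containing a core of goods. \citet{Zhong2026} shows that, at a high premium, an inclusive and regular menu of such bundles is optimal and no optimal menu sells anything else. I give a short, elementary proof with the same hypotheses and the same bound on the premium. The proof \emph{tilts} each option of a rival menu in proportion to the probability that the option fails to deliver the core. The tilt can only raise the revenue functional, and the regularity condition says directly that the tilted menu still does no better than the candidate. Both conclusions follow from the resulting inequality. No transport plan or duality theorem is needed.
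\end{abstract}

\noindent\textit{Keywords:} bundling, complementarity, multidimensional screening, stochastic dominance.

\smallskip
\noindent\textit{JEL Classification:} D42, D82.

\section{Introduction}\label{sec:intro}

A software vendor may refuse to license a module to customers who do not also license its platform. If the module works better on the platform, the refusal seems natural. Yet it gives up a screening instrument, since an inferior standalone product can separate buyers with different values. The main bundling theorem of \citet[Theorem~2]{Zhong2026} gives conditions under which strong complementarity decides the matter. A \emph{premium} $\alpha$ scales the value of the bundles that contain a given \emph{core}. A candidate menu offers only these bundles and satisfies two conditions, inclusivity and strict core regularity. The theorem has two conclusions at every high premium: the candidate is optimal, and every optimal menu is \emph{core-peripheral}, meaning that it makes no sale without the core.

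Zhong reaches the two conclusions separately. For the first, the theorem of \citet{Strassen1965} and a disintegration turn the regularity condition into a transport plan, which is then verified as a dual certificate. For the second, the strong duality for barycentric transport of \citet{BPRS2025} supplies another plan. That plan is shown to remain optimal as the premium rises, and complementary slackness carries a restriction on purchases from boundary types to almost every type.

This paper obtains both conclusions from one inequality. Let $W$ be the buyer's utility under any rival menu. Lower the utility of each option by a multiple of
\[
(\text{probability of missing the core})\times(\text{distance to the top of the type space}),
\]
and call the resulting utility $V$. Revenue weights utility positively at the top of the type space, where $V=W$, and negatively in the interior, where $V\le W$. So $V$ does at least as well as $W$. At a high premium, the candidate's utility minus $V$ is an admissible test function in the regularity condition. So the candidate does at least as well as $V$. This proves optimality. An optimal rival must moreover have $V=W$, which forces almost all of its sales to include the core. The only analytic tools are integration by parts on an interval and the almost-everywhere differentiability of convex functions.

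Section~\ref{sec:model} sets up the model, Section~\ref{sec:method} defines the tilt, and Section~\ref{sec:main} states the theorem. Appendix~\ref{app:core} contains its entire proof. Section~\ref{sec:discussion} and Appendix~\ref{app:other}, on which that proof does not depend, treat singular densities and two companion theorems of \citet{Zhong2026}.

\subsection{Literature review}

\paragraph{Complementary goods.} The model, the two conditions, the theorem and the bound on the premium are those of \citet{Zhong2026}. The two linear inequalities that open Step~1 of my proof are also in that paper, where they are applied to the displacements of a transport plan. \citet{ChenGui2026} study complements through marginal revenue. They characterize the optimum for two symmetric goods and derive necessary conditions for more goods.

\paragraph{Verification cell by cell.} The revenue formula is standard; see \citet{ManelliVincent2006} and \citet{DDT2017}. \citet{DDT2013} use Strassen's theorem to certify additive menus, and \citet{DDT2017} characterize optimal finite menus by a dominance condition on each purchase region. Comparing two utilities region by region, as in Step~2 below, is the idea behind the sufficiency of such conditions. \citet{BasfordCondorelli2026} use a comparison based on monotonicity alone, again through Strassen's theorem, for independent uniform values.

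\paragraph{Lowering interior rents.} The idea of keeping the rents of boundary types while lowering those of interior types goes back to \citet{McAfeeMcMillan1988} and \citet{Pavlov2011}. There it moves allocations to the boundary of the feasible set. The contribution here is an explicit perturbation of this kind, proportional to the probability of missing the core, whose size matches the slack in the regularity condition. It takes the place of the barycentric duality argument.

\section{Model}\label{sec:model}

The environment is that of \citet[Section~4]{Zhong2026}.

\subsection{Preferences}

\paragraph{Types.} The goods are $[N]=\{1,\dots,N\}$. The buyer's type $x$ is drawn from $D=\prod_i[0,\bar v_i]$, where each $\bar v_i>0$. Its density $f\in C^2(D)$ is strictly positive, and so is the \emph{radial score}
\[
\Phi(x):=N+1+x\cdot\nabla\log f(x).
\]
The \emph{top faces} of $D$ are the sets $F_j:=\{x\in D:x_j=\bar v_j\}$.

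\paragraph{Values.} A nonempty \emph{core} $C\subseteq[N]$ is given, and $P:=[N]\setminus C$ is the set of \emph{peripheral} goods. For $x\in\R^N$ and $B\subseteq[N]$, write $x(B):=\sum_{i\in B}x_i$. At the premium $\alpha>0$, type $x$ values $B$ at $\alpha\,x(B)$ if $C\subseteq B$, and at $x(B)$ otherwise.

\subsection{Menus and revenue}

\paragraph{Menus.} An \emph{option} $o=(\sigma,p)$ consists of a lottery $\sigma$ over subsets of $[N]$ and a price $p\ge0$. The \emph{outside option} is the empty bundle at price zero. A \emph{menu} $M'$ is any compact set of options that includes it. Each type takes a best option, with ties resolved toward the highest price. The revenue $R(M')$ is the expected price paid, and a menu is \emph{optimal} if no menu earns more.

\paragraph{Utilities.} I divide all utilities by $\alpha$. Option $o=(\sigma,p)$ then gives type $x$ the utility
\begin{equation}\label{eq:option}
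a_o(x):=\sum_{B\supseteq C}\sigma(B)\,x(B)+\frac1\alpha\sum_{B\not\supseteq C}\sigma(B)\,x(B)-\frac p\alpha .
\end{equation}
The \emph{utility of the menu} $M'$ is $W:=\max_{o\in M'}a_o$. It is nonnegative, convex and Lipschitz.

\subsection{Core-peripheral menus}

Let $\theta_o:=\sum_{B\not\supseteq C}\sigma(B)$ be the probability that option $o$ misses the core. The sum includes the empty bundle. A menu is \emph{core-peripheral} if almost every type takes either the outside option or an option with $\theta_o=0$.

A \emph{candidate} $M$ consists of the outside option and finitely many options $(\sigma_\ell,\alpha\hat s_\ell)$, $\ell=1,\dots,L$. Each $\sigma_\ell$ is supported on bundles containing $C$, and each $\hat s_\ell>0$ is independent of $\alpha$. Let $w_{\ell,i}$ be the probability that $\sigma_\ell$ delivers good $i$, so that $w_{\ell,i}=1$ for $i\in C$, and put $s_\ell(x):=w_\ell\cdot x$. The utility of $M$ is
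\[
U=\max\{0,\ s_1-\hat s_1,\ \dots,\ s_L-\hat s_L\}.
\]
The buyer's choices partition $D$ into Borel \emph{cells}: $\Omega_0$ for the outside option and $\Omega_\ell$ for option $\ell$. Neither $U$ nor the cells vary with $\alpha$.

\begin{example}[Two uniform goods]\label{eg:uniform}
Let $D=[0,1]^2$, $f\equiv1$ and $C=\{1,2\}$. The candidate offers the pair at the price $\alpha\sqrt{2/3}$. Then $s_1(x)=x_1+x_2$ and $\Omega_1=\{s_1\ge\sqrt{2/3}\}$.
\end{example}

\section{The Method: A Revenue Formula and a Tilt}\label{sec:method}

\subsection{Sources and sinks}

Define the \emph{sources} $\mu^+$ and the \emph{sinks} $\mu^-$ by
\[
\int g\,\d\mu^+:=\sum_j\bar v_j\int_{F_j}g\,f\,\d x_{-j},
\qquad
\int g\,\d\mu^-:=\int_D g\,\Phi f\,\d x,
\]
and let $\mu:=\mu^+-\mu^-$.\footnote{\citet{Zhong2026} adds a unit source at the origin. Every menu has utility zero there, and the origin lies in $\Omega_0$. The atom therefore enters neither Lemma~\ref{lem:revenue} nor Definition~\ref{def:regular}.} Both measures are finite. The sources lie on the top faces, and the sinks have the same null sets as Lebesgue measure on $D$.

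\begin{lemma}[Revenue formula]\label{lem:revenue}
A menu with utility $W$ earns $\alpha\int W\,\d\mu$.
\end{lemma}

\noindent Appendix~\ref{app:revenue} recalls the proof.

\subsection{The tilt}

Let $d(x):=\min_j(\bar v_j-x_j)$ be the distance from $x$ to the nearest top face.

\begin{definition}[Tilt]\label{def:tilt}
The \emph{tilt} of a menu $M'$ at the rate $\delta\ge0$ is the function
\[
V(x):=\max\Bigl\{0,\ \max_{o\in M'}\bigl[a_o(x)-\delta\,\theta_o\,d(x)\bigr]\Bigr\},\qquad x\in D.
\]
\end{definition}

\noindent The inner maximum is attained because $M'$ is compact. The function $V$ is Lipschitz, as a maximum of uniformly Lipschitz functions. If $W$ is the utility of $M'$, then
\begin{equation}\label{eq:tilt}
0\le V\le W\ \text{ on }D,\qquad V=W\ \text{ on the top faces}.
\end{equation}
The tilt makes an option that misses the core steeper, while pinning its utility on the top faces. The proof never requires $V$ to be the utility of a feasible menu.

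\section{Core-Peripheral Bundling}\label{sec:main}

The two-good case shows how steep the tilt can be.

\paragraph{Example~\ref{eg:uniform}, continued.} Fix $\varepsilon\in(0,1]$. In this example the regularity condition below ranks $x+h$ above $x$ when
\[
\varepsilon h_1\le h_1+h_2,\qquad \varepsilon h_2\le h_1+h_2,\qquad 0\le h_1+h_2 .
\]
Along such an $h$, the candidate's option gains $h_1+h_2$. It thus gains at least as much as any affine function with gradient in the triangle with vertices $(0,0)$, $(\varepsilon,0)$ and $(0,\varepsilon)$. Suppose a rival sells good~2 alone. This option has gradient $(0,1/\alpha)$, which leaves the room $\delta=\varepsilon-1/\alpha$ when $\alpha>1/\varepsilon$. Tilting at this rate turns its utility into the maximum of two affine functions, with gradients $(\delta,1/\alpha)$ and $(0,\varepsilon)$. Both still lie in the triangle. Meanwhile the rent that the option offers to interior types has fallen.

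\medskip
The general conditions are the following, both from \citet{Zhong2026}.

\begin{definition}[Inclusivity]\label{def:inclusive}
A finite menu is \emph{inclusive} if no type on a top face takes the outside option.
\end{definition}

For $\varepsilon\in(0,1]$ and $\ell\ge1$, the \emph{score} $Q_\ell$ is the linear map on $\R^N$ with coordinates
\begin{equation}\label{eq:score}
\begin{aligned}
&\varepsilon\,x(T)+(1-\varepsilon)\,s_\ell(x) &&\qquad(\varnothing\ne T\subseteq C),\\
&w_{\ell,j}\,x_j\quad\text{and}\quad-(1-w_{\ell,j})\,x_j &&\qquad(j\in P).
\end{aligned}
\end{equation}
Scores are compared coordinate by coordinate.

\begin{definition}[Strict core regularity]\label{def:regular}
The pair $(f,M)$ is \emph{strictly core-regular with slack} $\varepsilon\in(0,1]$ if
\[
\int_{\Omega_\ell}\varphi\circ Q_\ell\,\d\mu\ge0
\]
for every $\ell\ge1$ and every bounded, Borel, coordinatewise nondecreasing $\varphi$.\footnote{Zhong's definition also lists the corresponding condition at $\varepsilon=0$. The proof below does not use it.}
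\end{definition}

\noindent That is, within each cell that buys, the score of the sources first-order stochastically dominates the score of the sinks.

\begin{theorem}[Core-peripheral bundling; \citealp{Zhong2026}, Theorem~2]\label{thm:core}
Let the candidate $M$ be inclusive, and let $(f,M)$ be strictly core-regular with slack $\varepsilon$.
\begin{enumerate}
\item[\textnormal{(i)}] At every $\alpha\ge1/\varepsilon$, the menu $M$ is optimal.
\item[\textnormal{(ii)}] At every $\alpha>1/\varepsilon$, every optimal menu is core-peripheral.
\end{enumerate}
\end{theorem}

Both parts come from the following bound. Let $M'$ be any menu, with utility $W$ and tilt $V$ at the rate $\varepsilon-1/\alpha\ge0$. Then
\begin{equation}\label{eq:main}
R(M)-R(M')\ \ge\ \alpha\int(W-V)\,\d\mu^-\ \ge\ 0 .
\end{equation}
In words, the rival falls short of the candidate by at least the rent that the tilt removes, weighted by the sinks. The reason is the one in the example. A bundle that misses the core uses only the part $1/\alpha$ of the slack $\varepsilon$, and the tilt uses the remainder. Appendix~\ref{app:theorem} gives the proof.

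\section{Discussion}\label{sec:discussion}

\subsection{Singular densities}

\citet{Zhong2026} extends the theorem to densities that vanish or diverge on the lower faces of $D$. The present proof covers them too. Suppose that $f$ is $C^1$ with $f>0$ and $\Phi>0$ in the interior, and that each $x_j\partial_jf$ is integrable. Suppose also that $f$ extends continuously off the lower faces, is integrable on the top faces, and satisfies $x_jf\to0$ as $x_j\downarrow0$. Then $x_jf$ is absolutely continuous on almost every segment in direction $j$ and vanishes at its lower end. The proof of Lemma~\ref{lem:revenue} applies as written. The rest of the argument needs only that $\mu^\pm$ be finite, that $\mu^+$ lie on the top faces, and that $\mu^-$ be equivalent to Lebesgue measure.

\subsection{Necessity of inclusivity}

The converse concerning inclusivity also requires no duality. Zhong's perturbation can be evaluated directly with Lemma~\ref{lem:revenue}, as Appendix~\ref{app:inclusive} shows.

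\begin{proposition}[\citealp{Zhong2026}, Theorem~4]\label{prop:inclusive}
Let $N\ge2$ and $\alpha>0$. A finite menu whose options, other than the outside option, have positive prices is not optimal unless it is inclusive.
\end{proposition}

\subsection{Flow duality}

Theorem~\ref{thm:core} does not need the general duality theorem of \citet{Zhong2026}. That theorem has independent interest, and its proof can also be shortened.

Let $X\subset\R^K$ be a compact box with nonempty interior and least corner $y_0$, and let $\Pi$ be a probability measure on $X$. A point $y\in X$ lists the values of $K$ bundles. Put $\mathcal Q:=\{q\in\R^K_+:\sum_kq_k\le1\}$ and $\bar p:=\max_{q\in\mathcal Q,\,y\in X}q\cdot y$. In this subsection a menu is a compact subset of $\mathcal Q\times[0,\bar p]$ containing $(0,0)$. Type $y$ maximizes $q\cdot y-p$, with ties again resolved toward the highest price, and $R$ is the expected price under $\Pi$.

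Let $\mathcal C$ be the cone of functions that are $C^1$ near $X$ and convex and nondecreasing on $X$. Set
\[
\mathcal T(\phi):=\phi(y_0)+\int(y\cdot\nabla\phi-\phi)\,\d\Pi,
\qquad
S:=\sup\{\mathcal T(u):u\in\mathcal C,\ \nabla u(X)\subseteq\mathcal Q\}.
\]
A finite $\R^K$-valued measure $J$ on $X$ is an \emph{admissible flow} if $\int\nabla\phi\cdot\d J\ge\mathcal T(\phi)$ for all $\phi\in\mathcal C$. Its \emph{cost} $\mathcal A(J)$ is the supremum of $\int q\cdot\d J$ over continuous $q:X\to\mathcal Q$.

\begin{proposition}[\citealp{Zhong2026}, Theorem~1]\label{prop:flow}
The maximal revenue over menus and the minimal cost over admissible flows are both attained, and both equal $S$.
\end{proposition}

\noindent In Appendix~\ref{app:flow}, one separation of two cones replaces the Fenchel--Rockafellar theorem, together with the density and measurable-selection arguments that Zhong uses to compute its conjugates. The other steps condense Zhong's.

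\section{Conclusion}

Strict core regularity is an inequality for monotone test functions, and a rival menu supplies the right test function once it has been tilted. The excess of the slack $\varepsilon$ over $1/\alpha$ is the room available for the tilt. When the excess is nonnegative, the candidate is optimal. When it is positive, any menu that makes a positive measure of sales without the core earns strictly less.

\appendix

\section{Proof of the core-peripheral theorem}\label{app:core}

\subsection{Proof of Lemma~\ref{lem:revenue}}\label{app:revenue}

\begin{proof}
Almost every type $x$ is an interior point at which the convex function $W$ is differentiable. If $o$ is a best option there, then $W-a_o\ge0$ vanishes at $x$, so
\begin{equation}\label{eq:envelope}
\nabla a_o=\nabla W(x).
\end{equation}
By \eqref{eq:option}, the type pays $\alpha[x\cdot\nabla W(x)-W(x)]$. Since $W$ is Lipschitz, integration by parts in $x_j$ gives
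\[
\int_D x_jf\,\partial_jW\,\d x=\bar v_j\int_{F_j}Wf\,\d x_{-j}-\int_DW\,\partial_j(x_jf)\,\d x .
\]
Sum over $j$, subtract $\int_DWf\,\d x$, and use $f+\sum_j\partial_j(x_jf)=\Phi f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}\label{app:theorem}

\begin{proof}
Let $\alpha\ge1/\varepsilon$ and $\delta:=\varepsilon-1/\alpha$. Take any menu $M'$, with utility $W$ and tilt $V$ at the rate $\delta$. Step~1 bounds the growth of $V$, Step~2 derives \eqref{eq:main}, and Step~3 treats equality.

\medskip
\emph{Step 1: the growth of the tilt.} I claim that, for $\ell\ge1$ and $x,y\in D$,
\begin{equation}\label{eq:growth}
Q_\ell(y)\ge Q_\ell(x)\quad\Longrightarrow\quad V(y)-V(x)\le s_\ell(y-x).
\end{equation}
Put $h:=y-x$, so that $Q_\ell(h)\ge0$. For every $B\supseteq C$, the peripheral coordinates in \eqref{eq:score} give
\begin{equation}\label{eq:with-core}
s_\ell(h)-h(B)=\sum_{j\in P\setminus B}w_{\ell,j}h_j-\sum_{j\in P\cap B}(1-w_{\ell,j})h_j\ \ge\ 0 .
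\end{equation}
Let $G:=\{i:h_i>0\}$, $m:=h(G)$ and $T:=C\setminus G$. Then
\begin{equation}\label{eq:without-core}
0\le\varepsilon m\le s_\ell(h).
\end{equation}
Indeed, \eqref{eq:with-core} at $B=G\cup T$ reads $m\le s_\ell(h)-h(T)$. If $T$ is empty, this suffices, as $m\ge0$ and $\varepsilon\le1$. Otherwise, multiply it by $\varepsilon$ and use the $T$-coordinate of the score, which says $-\varepsilon h(T)\le(1-\varepsilon)s_\ell(h)$.

Every bundle has $h(B)\le m$, and $d(x)-d(y)\le\max_jh_j\le m$. By \eqref{eq:option}, \eqref{eq:with-core} and \eqref{eq:without-core}, each function $a_o-\delta\theta_od$ therefore rises from $x$ to $y$ by at most
\[
(1-\theta_o)\,s_\ell(h)+\theta_o\frac m\alpha+\delta\theta_om
=(1-\theta_o)\,s_\ell(h)+\theta_o\,\varepsilon m\ \le\ s_\ell(h).
\]
The zero function rises by $0\le s_\ell(h)$. Taking the maximum proves \eqref{eq:growth}.

\medskip
\emph{Step 2: the revenue comparison.} Fix $\ell\ge1$. The continuous function $\psi:=s_\ell-\hat s_\ell-V$ equals $U-V$ on $\Omega_\ell$. Define
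\[
\varphi(z):=\max\Bigl(\{\min\nolimits_D\psi\}\cup\{\psi(x):x\in D,\ Q_\ell(x)\le z\}\Bigr).
\]
This function is bounded and nondecreasing. It is Borel because its upper level sets are closed, $D$ being compact. By \eqref{eq:growth}, $\varphi\circ Q_\ell=\psi$ on $D$. Strict core regularity thus gives $\int_{\Omega_\ell}(U-V)\,\d\mu\ge0$.

On $\Omega_0$ we have $U=0$, and inclusivity gives $\mu^+(\Omega_0)=0$. So $\int_{\Omega_0}(U-V)\,\d\mu=\int_{\Omega_0}V\,\d\mu^-\ge0$ as well. Sum over the cells and apply Lemma~\ref{lem:revenue} and \eqref{eq:tilt}:
\[
\frac{R(M)-R(M')}{\alpha}=\int(U-W)\,\d\mu\ \ge\ \int(V-W)\,\d\mu=\int(W-V)\,\d\mu^-\ \ge\ 0 .
\]
This is \eqref{eq:main}, and it proves part (i).

\medskip
\emph{Step 3: the case of equality.} Let $\alpha>1/\varepsilon$, so that $\delta>0$ and $\alpha>1$, and let $M'$ be optimal. By \eqref{eq:main}, $V=W$ almost everywhere. Take an interior type $x$ at which $V(x)=W(x)$ and $W$ is differentiable, and let $o$ be the option it takes. By \eqref{eq:envelope}, all best options at $x$ have the same gradient.

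If $W(x)=0$, the outside option is among them. Then $\nabla a_o=0$ and $a_o(x)=0$, so $o$ is the outside option.

If $W(x)>0$, some $o'\in M'$ satisfies $a_{o'}(x)-\delta\theta_{o'}d(x)=V(x)=W(x)$. Since $a_{o'}(x)\le W(x)$ and $\delta\,d(x)>0$, the option $o'$ is a best option and has $\theta_{o'}=0$. For any $i\in C$, \eqref{eq:option} then gives
\[
1=\partial_ia_{o'}=\partial_ia_o\le1-\theta_o+\theta_o/\alpha .
\]
As $\alpha>1$, this forces $\theta_o=0$. Hence $M'$ is core-peripheral, which proves part (ii).
\end{proof}

\section{Proofs for the discussion}\label{app:other}

\subsection{Proof of Proposition~\ref{prop:inclusive}}\label{app:inclusive}

\begin{proof}
The set $\Omega_0$ of types taking the outside option is where all other options give negative utility, so it is relatively open in $D$. If it meets $F_i$, then $c:=\mu^+(F_i\cap\Omega_0)>0$. For small $\eta>0$, add good $i$ alone at the price that gives the types on $F_i$ the utility $\eta$. The menu's utility rises by an amount in $[0,\eta]$. The rise equals $\eta$ on $F_i\cap\Omega_0$ and vanishes outside a slab of width $O(\eta)$ along $F_i$. The sinks have a bounded density. By Lemma~\ref{lem:revenue}, revenue rises by at least $\alpha(c\eta-O(\eta^2))$, which is positive for small $\eta$.
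\end{proof}

\subsection{Proof of Proposition~\ref{prop:flow}}\label{app:flow}

\begin{proof}
Write $u_M(y):=\max_{(q,p)\in M}(q\cdot y-p)$ on $\R^K$, and let $p_M(y)$ be the price that type $y$ pays.

\medskip
\emph{Step 1: menus have value $S$.} Let $u\in\mathcal C$ have gradients in $\mathcal Q$. Since $\mathcal T$ vanishes on constants, assume $u(y_0)=0$, so that $u\ge0$ on $X$. Put $t(y):=y\cdot\nabla u(y)-u(y)$. Offer $(0,0)$ and all pairs $(\nabla u(y),t(y))$ with $y\in X$ and $t(y)\ge0$. By convexity, each such type finds its own pair best. Every type thus pays at least $t(y)$, and the menu earns at least $\mathcal T(u)$. Hence $0\le S\le\sup_MR(M)\le\bar p$.

Conversely, fix $M$. Let $Z$ have a smooth density supported in $[-1,1]^K$. For $\eta>0$, put $z:=(1+\eta)y+\eta^2Z$ and $u_\eta(y):=\E[u_M(z)]/(1+\eta)$. This function is smooth and convex, with $\nabla u_\eta(y)=\E[\nabla u_M(z)]\in\mathcal Q$. It tends to $u_M$ uniformly on $X$ as $\eta\downarrow0$. The lottery $q$ taken by type $y$ is a subgradient of $u_M$ at $y$, so $(\nabla u_M(z)-q)\cdot(y+\eta Z)\ge0$ almost surely. Therefore
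\[
y\cdot\nabla u_\eta(y)\ge y\cdot q-2\eta=p_M(y)+u_M(y)-2\eta .
\]
Integrating gives $S\ge\liminf_{\eta\downarrow0}\mathcal T(u_\eta)\ge u_M(y_0)+R(M)\ge R(M)$.

\medskip
\emph{Step 2: an optimal menu.} The nonempty compact subsets of $\mathcal Q\times[0,\bar p]$ form a compact space in the Hausdorff metric. So some maximizing sequence $M_n$ converges to a menu $M$, and $u_{M_n}\to u_M$ pointwise. Any limit point of the options taken by type $y$ lies in $M$ and is best for $y$ there. Thus $\limsup_np_{M_n}(y)\le p_M(y)$, and Fatou's lemma applied to $\bar p-p_{M_n}$ gives $R(M)\ge S$.\footnote{\citet{HartNisan2026} also prove existence by taking limits of mechanisms, for any distribution with finite mean.}

\medskip
\emph{Step 3: an optimal flow.} Every admissible $J$ has $\mathcal A(J)\ge S$, directly from the definitions. Give $C(X;\R^K)$ the norm $\|g\|:=\max_X\sum_k|g_k|$. Scaling shows that $\mathcal T(\phi)\le S\|\nabla\phi\|$ for all $\phi\in\mathcal C$. Hence the convex cones
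\[
\{(g,t):t>S\|g\|\}\qquad\text{and}\qquad\{(\nabla\phi,\mathcal T(\phi)):\phi\in\mathcal C\}
\]
are disjoint in $C(X;\R^K)\times\R$, and the first is open. By the Hahn--Banach theorem, some continuous linear functional is positive on the first and nonpositive on the second. The first contains $(0,1)$, so the functional can be scaled to the form $t-\int g\cdot\d J$, with $J$ given by the Riesz representation theorem. Nonpositivity on the second cone says that $J$ is admissible. Positivity on the first gives $\int g\cdot\d J\le S\|g\|$ for all $g$, and so $\mathcal A(J)\le S$.
\end{proof}

\end{document}
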